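\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\relu}{ReLU}
\DeclareMathOperator{\MAX}{MAX}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\title{Two ReLU Layers Need Cubic Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every $\relu$ network with two hidden layers that computes the maximum of $n$ numbers has width $\Omega(n^3/\log^9 n)$. The previous bound was quadratic. We also prove that the second hidden layer needs at least $\sqrt n-2$ neurons however wide the first one is, which answers a question of Zimmermann. Neither bound assumes anything about the weights.
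\end{abstract}
\maketitle

\section{Introduction}

A model of computation is understood only when we know both what it can compute and at what cost. For exact computation by shallow $\relu$ networks, the first question now has a complete answer. This work is about the second.

A \emph{network with $k$ hidden layers} has its neurons arranged in $k$ layers. A neuron applies $\relu(t)=\max\{0,t\}$ to an affine function of the input and of the neurons in earlier layers. The output is an affine function of the input and of all neurons. Weights are arbitrary real numbers, and skip connections are allowed. We write $h_i$ for the number of neurons in layer $i$, and call $\max_i h_i$ the \emph{width}.

The standard test case is
\[\MAX_n(x)=\max\{x_1,\dots,x_n\},\]
because every continuous piecewise linear function is a signed sum of maxima of affine functions~\cite{WS}. One hidden layer cannot compute $\MAX_3$~\cite{MB}. A binary tree computes $\MAX_n$ with $\lceil\log_2 n\rceil$ hidden layers~\cite{ABMM}, and this was conjectured to be optimal~\cite{HBDS}. The conjecture fell when two hidden layers were shown to suffice for $n=5$~\cite{BBHSY}, and later for $n\le 12$~\cite{R+}. Finally, Brunck, Hertrich, Rue\ss, Stade, and Yehudayoff~\cite{BHRSY} proved that two hidden layers suffice for every $n$.

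These networks are large. Zimmermann~\cite{Z} simplified the construction and obtained
\[h_1=O(n^2),\qquad h_2=2^{O(n\log n)}.\]
The known lower bounds are far smaller. Building on work with Reichman and Valiant~\cite{SRV}, Safran~\cite{S} proved that networks with $k\ge2$ hidden layers need width
\[\Omega\big(n^{1+1/(2^{k-1}-1)}\big),\]
which is $\Omega(n^2)$ for $k=2$. Lu and Zimmermann sharpened the two-layer bound to $h_1\ge\binom n2-\lfloor 4n/3\rfloor$; see~\cite[Section~5]{Z}.

The two-layer bounds all count neurons in the first layer. The constructions match them there, so that approach cannot go beyond $n^2$. For the second layer, Zimmermann~\cite[Section~5]{Z} lists it as an open problem to prove any lower bound that grows with $n$.

Our main result breaks the quadratic barrier.

\begin{theorem}\label{thm:main}
Every network with two hidden layers that computes $\MAX_n$ satisfies
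\[\max\{h_1,h_2\}=\Omega\big(n^3/\log^9 n\big).\]
\end{theorem}

In particular, a network whose first layer has the optimal size $O(n^2)$ needs a nearly cubic second layer. Two hidden layers of width $O(n^2)$ approximate $\MAX_n$ arbitrarily well in $L_2$~\cite{SRV}, so exactness costs a polynomial factor.

Theorem~\ref{thm:main} says nothing about $h_2$ when $h_1$ is large. The next theorem covers that case and solves Zimmermann's problem.

\begin{theorem}\label{thm:second}
Every network with two hidden layers that computes $\MAX_n$ satisfies $n\le (h_2+1)(h_2+2)$. In particular, $h_2\ge\sqrt n-2$.
\end{theorem}

Feeding Theorem~\ref{thm:main} into Safran's induction improves his exponent at every constant depth. For three hidden layers, for example, $4/3$ becomes $3/2$.

\begin{corollary}\label{cor:deep}
For every fixed $k\ge2$, a network with $k$ hidden layers that computes $\MAX_n$ has width
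\[\Omega\big(n^{1+1/(3\cdot2^{k-3}-1)}/\log^9 n\big).\]
\end{corollary}

We do not decide whether two hidden layers of polynomial width can compute $\MAX_n$.

\subsection{Taking the Simplex Apart}

The \emph{face} of a piecewise linear function $F$ at a point $x$ is
\[F^x(y)=\lim_{\epsilon\to0^+}\frac{F(x+\epsilon y)-F(x)}{\epsilon}.\]
The face of $\relu(g)$ is $0$, $\relu(g^x)$ or $g^x$, according to whether $g(x)$ is negative, zero or positive. Taking the face of a two-layer network for $\MAX_n$ at $(1,\dots,1)$ removes the biases and gives
\begin{equation}\label{eq:net}
\MAX_n=g_0+\sum_{i=1}^{h_2}w_i\relu(g_i),\qquad
g_i(x)=\langle b_i,x\rangle+\sum_{\ell\in\cL}a_{i\ell}\,|\ell(x)| .
\end{equation}
Here $\cL$ is a set of at most $h_1$ nonzero linear forms, no two of them proportional. A form proportional to some $x_j-x_k$ is taken to equal it. The \emph{graph} of $g_i$ has an edge $jk$ whenever $|x_j-x_k|$ has a nonzero coefficient in $g_i$.

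Write $h_P(x)=\max_{p\in P}\langle p,x\rangle$ for the support function of a polytope $P$. Then $\MAX_n$ is the support function of a simplex, and $(h_P)^x=h_{P^x}$, where $P^x$ is the face of $P$ in direction $x$.

The key idea of~\cite{BHRSY} is to work modulo lower-dimensional polytopes, where a boundary map sends a polytope to its facets. In that quotient the simplex is built from \emph{paramids}, that is, pyramids over parallelepipeds, by filling boundaries one dimension at a time. We use the same boundary map in the opposite direction. We keep some facets, discard the others, and project the result one dimension down. With the right choices the simplex survives and the neurons disappear.

The only outside fact about polytopes that we need is the valuation property (see~\cite[Chapter~6]{Sch} or~\cite{BHRSY}).

\begin{lemma}[Valuation property]\label{lem:val}
If a polytope $P$ is a union of polytopes $P_1,\dots,P_k$, then
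\[h_P=\sum_{\emptyset\ne I\subseteq[k]}(-1)^{|I|-1}h_{\bigcap_{i\in I}P_i},\qquad\text{where }h_\emptyset=0.\]
\end{lemma}

\subsection{Overview of the Geometric Obstruction}

Call a graph an \emph{$s$-star with center $a$} if there is a set $E$ of at most $s$ vertices such that every edge either contains $a$ or lies inside $E$. Call it a \emph{double star} if there are two vertices, its \emph{centers}, that together meet every edge. For a finite set $T$, let $\MAX_T(x)=\max_{j\in T}x_j$ and
\[V_T=\Big\{p\in\R^T:\sum_jp_j=0\Big\}.\]
Part~1 proves that these two kinds of graphs cannot build the simplex cheaply.

\begin{theorem}\label{thm:local}
Let $s\ge1$ and $|T|=8s+40$. Suppose that
\[\MAX_T=g_0+\sum_{i=1}^m w_i\relu(g_i),\qquad g_i(x)=\langle b_i,x\rangle+\sum_{jk}a_{i,jk}|x_j-x_k|.\]
Suppose also that for each $i\ge1$ we have $b_i\in V_T$, and the graph of $g_i$ is an $s$-star or a double star. Then $m\ge(3/2)^s$.
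\end{theorem}

Project a polytope along $e_u-e_c$. Its upper and lower facets both tile the shadow, so their signed sum vanishes. We keep only those facets whose normal separates $u$ from almost all other coordinates. For the simplex this keeps one of the two facets involved, and we get a smaller simplex. For a star with center $c$ it keeps all of them, and we get zero. For a star with center $u$ it keeps none. Deleting one vertex $u$ for each possible center $c$ therefore removes all stars.

A double star leaves behind facets on which its two centers are separated. Either one center has few neighbors there, and the facet is a star, or both have many. Facets of the second kind cancel in total, because the simplex has none. We show that neurons with different centers can cancel each other only through a configuration of $3^k$ points, where $k\ge s$, and a single neuron supplies just $2^k$ of them. So in a small network the cancellation takes place separately for each pair of centers.

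\subsection{Overview of the Restriction}

Part~2 passes from a network of subcubic width to the situation of Theorem~\ref{thm:local}. As in~\cite{SRV,S}, we tie a set $T$ of inputs above all the others, so that the network locally computes $\MAX_T$. In the spirit of random restrictions in circuit complexity~\cite{FSS}, we choose $T$ at random, of size $O(\log n)$.

A first-layer form on three or more variables fits inside $T$ with probability at most about $n^{-3}$, up to logarithmic factors. Second-layer neurons with dense graphs are removed by placing the other inputs in nearly tied pairs, each in a random order. A sparse graph induces something other than a star or a double star on $T$ with probability at most about $n^{-3}$ as well. This is where the exponent $3$ comes from.

\section*{Statement of AI Use}

This paper, including its proofs, was produced by an AI model. No argument in it depends on a computer calculation.

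\part{A Geometric Obstruction}

\section{Preliminaries}

\subsection{Null Functions}

Let $U$ be a finite-dimensional real vector space. Let $\cF(U)$ be the span of the support functions $h_P\colon U^*\to\R$ of polytopes $P\subset U$, modulo linear functions. Translating $P$ does not change $h_P$ in $\cF(U)$. So for $0\ne x\in U^*$ we can regard $F^x$ as an element of $\cF(\ker x)$. We put
\[\partial_xF=F^x-F^{-x}\in\cF(\ker x).\]
An isomorphism $\pi\colon U\to U'$ induces a map $\pi_*$ with $\pi_*h_P=h_{\pi P}$.

We define \emph{null} functions by induction. If $\dim U=1$, then $F$ is null when it is linear. If $\dim U\ge2$, then $F$ is null when $\partial_xF$ is null for every $x\ne0$. Null functions form a subspace, and they are preserved by isomorphisms. We write $F\equiv G$ when $F-G$ is null.

The operators $\partial_x$ are the components of the boundary map of~\cite{BHRSY}; see also~\cite{KMPS}. It is shown in~\cite{BHRSY} that this boundary map detects exactly the class of $F$ modulo lower-dimensional polytopes. We use only the easy half of that statement, which is the first item below.

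\begin{lemma}\label{lem:null}
Let $U$ be a space of dimension at least $1$.
\begin{enumerate}
\item If $\dim P<\dim U$, then $h_P$ is null.
\item If $|S|\ge2$, then $\MAX_S\in\cF(V_S)$ is not null.
\item Let $\dim U\ge2$, and let $\pi\colon U\to U'$ be a linear surjection with kernel spanned by $d\ne0$. Then for every $F\in\cF(U)$,
\begin{equation}\label{eq:shadow}
\sum_{x\in U^*:\ x(d)=1}\pi_*\partial_xF\equiv0 .
\end{equation}
Here only finitely many terms are not null, and the others are omitted.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use induction on $\dim U$; the case $\dim U=1$ is clear. If $x$ is constant on $P$, then $\partial_xh_P=0$. Otherwise $P^x$ and $P^{-x}$ have dimension at most $\dim U-2$.

(2) This is clear for $|S|=2$. For $|S|>2$ and $x=-e_u$ we have $\partial_x\MAX_S=\MAX_{S\setminus u}$.

(3) By (1) we may assume that $F=h_P$ with $P$ full-dimensional, and only facets contribute. The facets $P^x$ with $x(d)=1$ project to a subdivision of $\pi P$. So do the facets $P^{-x}$. By Lemma~\ref{lem:val} and (1), both sums are $\equiv h_{\pi P}$.
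\end{proof}

We call \eqref{eq:shadow} the \emph{shadow relation}. Related arguments with upper and lower facets appear in~\cite{BHRSY} and~\cite{Z}.

\subsection{Gates}

From now on $U$ is a subspace of $V_T$, and vectors of $U$ are viewed as linear functions on $U^*$. The \emph{clusters} of $U$ are the classes of the equivalence relation on $T$ given by $e_j-e_k\in U$.

A \emph{zonotopal function} on $U$ has the form
\[g=b+\sum_{jk}a_{jk}\,|e_j-e_k|,\]
where $b\in U$ and each edge $jk$ with $a_{jk}\ne0$ lies inside a cluster. A \emph{gate} is a function $\relu(g)$ with $g$ zonotopal. Its graph is the graph of $g$. Its \emph{rank} is the dimension of the span of its edge vectors $e_j-e_k$. Equivalently, the rank is the number of vertices minus the number of components.

\begin{lemma}\label{lem:gates}
Let $\dim U\ge2$.
\begin{enumerate}
\item Zonotopal functions are null, and their faces are zonotopal.
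\item Gates of rank at most $\dim U-2$ are null.
\item Let $x\ne0$. If $g(x)\ne0$, then the face of $\relu(g)$ at $x$ is zonotopal. If $g(x)=0$, then it is a gate on $\ker x$, whose graph consists of the edges $jk$ of $g$ with $x(e_j-e_k)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A zonotopal function is a linear combination of support functions of points and segments, which gives (1).

For (2), write $g=h_P-h_Q$, with $P$ and $Q$ in the span of $b$ and the edge vectors. This is a proper subspace, and $\relu(g)=\max\{h_P,h_Q\}-h_Q$.

For (3), note that $g^x$ keeps exactly the stated edges, and its linear part $b'$ satisfies $x(b')=g(x)$.
\end{proof}

A \emph{face operator} $D$ is a composition of maps $F\mapsto F^x$ with $x\ne 0$, starting from $\cF(V_T)$ and landing in $\cF(U)$ for some subspace $U$. By Lemma~\ref{lem:gates}, it sends each gate to a single gate or to a zonotopal function, and it only removes edges.

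\section{Deleting a Vertex}

Let $S\subseteq T$. We identify $V_S^*$ with $\R^S$ modulo constant vectors. The \emph{level} of $u$ in $x\in V_S^*$ is the set $\{j\in S:x_j=x_u\}$.

For distinct $u,c\in S$, let $\pi\colon V_S\to V_{S\setminus u}$ be the map that replaces $e_u$ by $e_c$. Its kernel is spanned by $e_u-e_c$. For an integer $\theta\ge2$, define
\[\cO^\theta_{u,c}F=\sum_x\pi_*\partial_xF,\]
where $x$ ranges over the functionals with $x_u-x_c=1$ in which the level of $u$ has size at most $\theta$. This is a partial sum of \eqref{eq:shadow}. It is a well-defined linear map modulo null functions. We say that it \emph{deletes} $u$ and has \emph{target} $c$.

\begin{lemma}\label{lem:simplex}
If $|S|\ge\theta+2$, then $\cO^\theta_{u,c}\MAX_S\equiv-\MAX_{S\setminus u}$.
\end{lemma}

\begin{proof}
The only $x$ with $x_u-x_c=1$ for which $x$ or $-x$ exposes a facet of the simplex are $e_u$ and $-e_c$. The first contributes $-\MAX_{S\setminus u}$. In the second, the level of $u$ has size $|S|-1>\theta$.
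\end{proof}

We call a gate an $r$-star if its graph is one. Subgraphs of $r$-stars are $r$-stars. So are the graphs obtained by identifying two nonadjacent vertices, with the image of the old center as the center.

\begin{lemma}\label{lem:stars}
Let $F$ be an $r$-star on $V_S$ with center $a$, where $|S|\ge r+\theta+3$.
\begin{enumerate}
\item If $u=a$, then $\cO^\theta_{u,c}F\equiv0$.
\item If $u\ne a$, then $\cO^\theta_{u,c}F$ is, modulo null functions, a linear combination of $r$-stars with center $a$.
\item If $c=a$ and $\theta\ge r+2$, then $\cO^\theta_{u,c}F\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $F^x$ or $F^{-x}$ is not null. By Lemma~\ref{lem:gates}, it is a gate of rank at least $|S|-3$, so its graph has at most three components. Let $E$ be the set from the definition of an $r$-star. A vertex outside $E$ and outside the level of $a$ is isolated in this graph, so there are at most two such vertices. Hence
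\begin{equation}\label{eq:giant}
\text{all but at most $r+2$ vertices lie in the level of $a$.}
\end{equation}
In particular the level of $a$ has size greater than $\theta$, which proves (1).

Item (2) holds because $\pi_*$ identifies the vertices $u$ and $c$, and these are not adjacent when $x_u\ne x_c$.

For (3), let $x_u-x_a=1$. By \eqref{eq:giant}, every term that is not null has the level of $u$ of size at most $r+2\le\theta$. So $\cO^\theta_{u,a}F$ is the whole sum \eqref{eq:shadow}.
\end{proof}

\section{Two Large Clusters}

For the rest of Part~1, fix an identity as in Theorem~\ref{thm:local}, and assume for contradiction that
\[m<(3/2)^s.\]
Assign to each gate that is not an $s$-star one pair of centers. Let $f_{ab}$ be the sum of the terms $w_i\relu(g_i)$ assigned to $\{a,b\}$. This section proves the following lemma, which is the only place in Part~1 where the bound on $m$ is used.

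\begin{lemma}\label{lem:two}
Let $D$ be a face operator landing in $\cF(U)$. Suppose that $a$ and $b$ lie in different clusters of $U$, both of size at least $s+4$. Then $Df_{ab}$ is null.
\end{lemma}

\subsection{Corner Polynomials}

Let $U=\R\tau\oplus W$, and let $y_1,\dots,y_d$ be a basis of $W$ consisting of vectors of the form $e_j-e_k$. A \emph{box sum} is an expression
\[G=\sum_iw_i\relu\Big(\tau+\sum_{j=1}^d\phi_{ij}(y_j)\Big),\qquad
\phi_{ij}(y)=\begin{cases}\alpha_{ij}y&y\ge0,\\ \beta_{ij}y&y\le0.\end{cases}\]
When all $\alpha_{ij}>\beta_{ij}$, the gates are support functions of paramids with parallel bases. We record the signed corners of these bases in the \emph{corner polynomial}
\[\nu(G)=\sum_iw_i\prod_{j=1}^d\big(z^{\alpha_{ij}y_j}-z^{\beta_{ij}y_j}\big).\]
Here $z^p=\prod_{j\in T}z_j^{p_j}$. Polynomials with real exponents form an integral domain.

\begin{lemma}\label{lem:corner}
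Let $G$ be a box sum and $x\in U^*$.
\begin{enumerate}
\item If $x(y_j)\ne0$ for at least two indices $j$, then $\partial_xG$ is null.
\item Suppose that $x(y_j)=1$, that $x(y_l)=0$ for $l\ne j$, and that $x(\tau)=-\alpha$. Then $\partial_xG$ is $\equiv$ a box sum in $\tau+\alpha y_j$ and the $y_l$ with $l\neq j$. Its corner polynomial is the coefficient of $z^{\alpha y_j}$ when $\nu(G)$ is expanded in the variables $z^{y_1},\dots,z^{y_d}$.
\item If $\nu(G)=0$, then $G$ is null.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the space $\ker x$ has dimension $d\ge2$, and each face is zonotopal or a gate of rank at most $d-2$.

In (2), the argument of the $i$-th gate equals $\alpha_{ij}-\alpha$ at $x$, and $\alpha-\beta_{ij}$ at $-x$. Where it is nonzero, the face is zonotopal, and it is even linear if $d=1$. So such faces are null. Where it is zero, the face is $\relu(\tau+\alpha y_j+\sum_{l\ne j}\phi_{il}(y_l))$. This face enters $\partial_xG$ with weight $w_i$ if $\alpha_{ij}=\alpha$, and with weight $-w_i$ if $\beta_{ij}=\alpha$.

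We prove (3) by induction on $d$. For $d=0$ we have $G=\nu(G)\relu(\tau)$. For $d\ge1$, items (1) and (2) and the induction hypothesis handle every $x$ that does not vanish on $W$. If $x\neq0$ vanishes on $W$, then $\partial_xG=\pm\sum_iw_i\sum_j\phi_{ij}(y_j)$. This is null if $d\ge2$. If $d=1$, it is linear, because $\nu(G)=0$ implies $\sum_iw_i(\alpha_{i1}-\beta_{i1})=0$.
\end{proof}

\subsection{Three Corners per Leaf}

The next lemma is a lower bound for a switching component in the sense of discrete tomography, that is, a signed point set with vanishing X-rays in prescribed directions. Compare~\cite{MPS,AL}.

\begin{lemma}\label{lem:three}
Let $a\ne a'$, and let $J\subseteq T\setminus\{a,a'\}$. Suppose that a nonzero polynomial $\nu$ vanishes under each of the substitutions $z_j=z_a$ and $z_j=z_{a'}$, for every $j\in J$. Then the exponents of $\nu$ have at least $3^{|J|}$ different restrictions to $J$.
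\end{lemma}

\begin{proof}
Use induction on $|J|$. Pick $j\in J$ and write $\nu=\sum_\alpha z_j^\alpha\nu_\alpha$, with $\nu_\alpha$ free of $z_j$. Each $\nu_\alpha$ vanishes under the substitutions for $J\setminus j$. So it suffices to show that at least three of the $\nu_\alpha$ are nonzero.

Otherwise, $\nu=z_j^\alpha\nu_\alpha+z_j^\beta\nu_\beta$ with $\alpha\ne\beta$. The two substitutions for $j$ give
\[z_a^{\alpha-\beta}\nu_\alpha=-\nu_\beta=z_{a'}^{\alpha-\beta}\nu_\alpha .\]
Hence $\nu_\alpha=\nu_\beta=0$, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:two}}

Let $A$ and $B$ be the clusters of $a$ and $b$, and let $W=V_A\oplus V_B\subseteq U$. The edge vectors of all gates of $Df_{ab}$ lie in $W$. If $W$ has codimension at least two in $U$, then $Df_{ab}$ is null by Lemma~\ref{lem:gates}. Two cases remain.

\medskip\noindent\emph{Codimension one.} In this case we only assume $|A|,|B|\ge s+2$.

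Apply $D$ to the identity in Theorem~\ref{thm:local}. The left side becomes the support function of a face of the simplex whose vertices lie in one cluster. Since $U$ has two clusters of size greater than one, this face is lower-dimensional. So the sum of the terms $w_iD\relu(g_i)$ is null.

A term that is not null is a gate of rank at least $\dim U-1$. Its graph therefore has at most two components on $A$, and at most two on $B$. It cannot come from an $s$-star, since one of $A,B$ misses the center, and the graph has at least three components there. So it comes from a double star with one center in $A$ and the other in $B$. Thus
\begin{equation}\label{eq:total}
\sum_{c\in A,\ d\in B}Df_{cd}\equiv0 .
\end{equation}

Fix $\tau\in U\setminus W$, and consider a gate of $Df_{cd}$. If its linear part lies in $W$, then it is null. Otherwise we can make the coefficient of $\tau$ equal to $1$, by rescaling and by using $\relu(g)=\relu(-g)+g$. So $Df_{cd}$ is $\equiv$ a box sum in $\tau$ and the basis
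\[e_j-e_c\quad(j\in A\setminus c),\qquad e_j-e_d\quad(j\in B\setminus d),\]
with at most one term for each original gate. Let $\nu_{cd}$ be its corner polynomial.

Choose $a'\in A\setminus a$ and $b'\in B\setminus b$. We claim that
\begin{equation}\label{eq:four}
\nu_{ab}-\nu_{a'b}-\nu_{ab'}+\nu_{a'b'}=0 .
\end{equation}
Fix $p\in W$. For $j\in(A\cup B)\setminus\{a,b\}$, define $x^j\in U^*$ by
\[x^j(\lambda\tau+q)=q_j-\lambda p_j\qquad(q\in W).\]
The common kernel of these functionals is the line spanned by $\tau+p$. Apply the operators $\partial_{x^j}$ to \eqref{eq:total} one after another, leaving $j=a'$ and $j=b'$ to the end, and use Lemma~\ref{lem:corner} at each step.

If $c\notin\{a,a'\}$, then $x^c$ is nonzero on both $e_a-e_c$ and $e_{a'}-e_c$. So the term $Df_{cd}$ becomes null at the step $j=c$, if not before. The same holds if $d\notin\{b,b'\}$. For each of the four remaining terms, every step extracts a coefficient. We end with $\relu(\tau+p)$ times the coefficient of $z^p$ in $\nu_{cd}$, up to a sign. The sign changes once if $c=a'$, because $x^{a'}(e_a-e_{a'})=-1$, and likewise once if $d=b'$. Since $\relu(\tau+p)$ is not null on its line, \eqref{eq:four} follows.

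Now let
\[\mu=\nu_{ab}-\nu_{ab'}=\nu_{a'b}-\nu_{a'b'},\qquad J=A\setminus\{a,a'\}.\]
For $j\in J$, the first expression for $\mu$ vanishes at $z_j=z_a$, and the second at $z_j=z_{a'}$. In the first expression, each gate contributes exponents with at most $2^{|J|}$ different restrictions to $J$. Since $|J|\ge s$, we have $m2^{|J|}<3^{|J|}$. Lemma~\ref{lem:three} gives $\mu=0$.

So $\nu_{ab}=\nu_{ab'}$. The same argument with $b$, $b'$ and $J=B\setminus\{b,b'\}$ gives $\nu_{ab}=0$. By Lemma~\ref{lem:corner}(3), $Df_{ab}$ is null.

\medskip\noindent\emph{Codimension zero.} Here $U=W$, and we must show that $\partial_xDf_{ab}$ is null for each $x\ne0$. Let $A'\subseteq A$ and $B'\subseteq B$ be the clusters of $a$ and $b$ in $\ker x$, and let $W'=V_{A'}\oplus V_{B'}$.

If $W'$ has codimension at least two in $\ker x$, then both faces are null by Lemma~\ref{lem:gates}. If it has codimension one, then the two clusters have lost two vertices in total. So $|A'|,|B'|\ge s+2$, and both faces are null by the previous case.

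Finally, suppose that $W'=\ker x$. Then exactly one vertex $j$ was lost, say from $A$. Rescale $x$ so that $x(e_j-e_a)=1$, and consider the shadow relation for $Df_{ab}$ along $e_j-e_a$. Every other functional $x'$ in that relation also separates $j$ from $a$. Its space $W'$ is therefore contained in $\ker x$, and so differs from $\ker x'$. By the previous paragraph, the term of $x'$ is null. Hence the term of $x$ is null too. \qed

\section{Removing All Gates}

Let $r=s+3$, so that $|T|=8r+16$. Choose sets $S_2\subset S_1\subset T$ with $|S_1|=4r+8$ and $|S_2|=2r+4$. We apply two rounds of deletions.

\begin{itemize}
\item The first round deletes the vertices of $T\setminus S_1$ one at a time, with $\theta=2$. It uses each vertex of $S_1$ as a target exactly once.
\item The second round deletes the vertices of $S_1\setminus S_2$ one at a time, with $\theta=r+2$. It uses each vertex of $S_2$ as a target exactly once.
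\end{itemize}
The size conditions in Lemmas~\ref{lem:simplex} and~\ref{lem:stars} hold at every step.

\begin{lemma}\label{lem:round}
The first round sends each $f_{ab}$ to a linear combination of $r$-stars, modulo null functions.
\end{lemma}

\begin{proof}
Consider a moment at which $a$ and $b$ have not been deleted. Let $S$ be the set of remaining vertices, and let $\Pi\colon V_T\to V_S$ be the composition of the projections used so far. Call a function \emph{tied} if it has the form $\Pi_*Df_{ab}$, where
\begin{itemize}
\item $D$ is a face operator landing in a space $U$ that $\Pi$ maps isomorphically onto $V_S$, and
\item $a$ and $b$ lie in the same cluster $C$ of $U$, and $C\subseteq S$.
\end{itemize}
At the start, $f_{ab}$ is tied. By Lemma~\ref{lem:stars}, combinations of $r$-stars remain such throughout the round. So we only need to follow tied functions.

Let $F=\Pi_*Df_{ab}$ be tied, and let the next step delete $u$ with target $c$. For $x\in V_S^*$ with $x_u\ne x_c$, we have
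\[\pi_*F^x=(\pi\Pi)_*D'f_{ab},\]
where $D'$ is $D$ followed by the face at $x\circ\Pi$. The operator $D'$ lands in a space $U'$ that $\pi\Pi$ maps isomorphically onto $V_{S\setminus u}$. The clusters of $a$ and $b$ in $U'$ are
\[A=\{j\in C:x_j=x_a\},\qquad B=\{j\in C:x_j=x_b\}.\]
Suppose that this term is not null. There are two cases.

\emph{Case $x_a\ne x_b$.} By Lemma~\ref{lem:two}, one of $A,B$ has size at most $s+3=r$. Every edge of a gate of $D'f_{ab}$ either joins $a$ to $A$ or joins $b$ to $B$. So all these gates are $r$-stars, and they remain so after projection.

\emph{Case $x_a=x_b$.} Some gate has rank at least $|S|-3$, and all its edges lie inside $A$. So
\begin{equation}\label{eq:tied}
|S\setminus A|\le2 .
\end{equation}
If the level of $u$ has size at most $2$, then $u\notin A$, and the term is tied again.

Thus one step sends a tied function to a combination of tied functions and $r$-stars. It remains to see that some step produces no tied terms. The vertex $a$ is either deleted or used as a target, so there is a first step with $u\in\{a,b\}$ or $c\in\{a,b\}$.

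If $u\in\{a,b\}$, then in the second case $u\in A$. By \eqref{eq:tied}, such a term does not occur in $\cO^2_{u,c}F$.

If $c\in\{a,b\}$, we use the shadow relation. It shows that $-\cO^2_{u,c}F$ is $\equiv$ the sum of the terms $\pi_*\partial_xF$ with $x_u-x_c=1$ in which the level of $u$ has size at least $3$. In the second case $A$ lies in the level of $c$, so by \eqref{eq:tied} the level of $u$ has size at most $2$. Again only the first case occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Apply both rounds to the given identity. The function $g_0$ is null. By Lemmas~\ref{lem:stars} and~\ref{lem:round}, after the first round the right side is $\equiv$ a combination of $r$-stars with centers in $S_1$.

In the second round, each of these keeps its center until that center is deleted or becomes the target. One of the two eventually happens, and then the star is removed by Lemma~\ref{lem:stars}. So the right side becomes null.

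By Lemma~\ref{lem:simplex}, the left side becomes $\pm\MAX_{S_2}$. This contradicts Lemma~\ref{lem:null}(2).
\end{proof}

\part{From Networks to Graphs}

\section{The Random Restriction}

In this section $n$ is sufficiently large, and
\[L=\log_2n,\qquad s=\lceil6L\rceil,\qquad t=8s+40,\qquad m=\eta n^3/L^9,\]
where $\eta>0$ is a small absolute constant.

\begin{lemma}\label{lem:restrict}
Suppose that \eqref{eq:net} holds with $h_1,h_2\le m$. Then for some set $T$ of size $t$, the function $\MAX_T$ has a representation as in Theorem~\ref{thm:local} with at most $m$ gates.
\end{lemma}

The proof takes up the rest of the section.

\subsection{Choosing the Pairs}

Let $N=\lfloor n/2\rfloor$. A random $N$-subset of $[n]$ contains a given set of size greater than $3L$ with probability at most $n^{-3}$. So we can fix an $N$-set $R_0$ such that every form of $\cL$ supported in $R_0$ has support of size at most $3L$. Call a form of $\cL$ \emph{long} if its support lies in $R_0$ and has size at least $3$.

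We build a set $Q$ of disjoint pairs in $R_0$, starting from $Q=\emptyset$. The \emph{residue} of a long form is its support with all the pairs of $Q$ that it contains removed. A pair in $R_0$ that is disjoint from all pairs of $Q$ is \emph{blocked} if it is the residue of a long form, and \emph{free} otherwise. In each of $\lfloor N/4\rfloor$ steps, we add a uniformly random free pair to $Q$. We stop and declare failure as soon as more than
\[\beta=\frac{N^2}{100t^2}\]
pairs are blocked. The set of free pairs only shrinks, and no residue ever becomes empty.

Until failure there are at least $N^2/10$ free pairs. So a given long form ends up containing a pair of $Q$ with probability $O(L^2/n)$. Only such a form can block a pair, and it blocks at most one at a time. The expected number of such forms is $O(mL^2/n)=o(\beta)$. Hence failure has probability $o(1)$.

Let $R$ be the set of vertices of $R_0$ not covered by $Q$, so that $|R|\ge N/2$. Let $T$ be a uniformly random $t$-subset of $R$. It contains a given $q$-set with probability at most $(2t/N)^q$. So it contains a blocked pair with probability at most $1/25$. It contains a residue of size at least $3$ with probability at most $m(2t/N)^3=o(1)$. Call $(Q,T)$ \emph{clean} if there is no failure and neither of these two events occurs.

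\subsection{Choosing the Point}

Suppose that $(Q,T)$ is clean. Partition $[n]$ into \emph{blocks}: the set $T$, the pairs of $Q$, and singletons. Choose a generic point $\bar x$ that is constant on each block and has its largest value on $T$.

A form of $\cL$ vanishes at $\bar x$ only if its coefficients sum to zero on every block. Its support then lies in $R_0$. If it were long, its residue would be a subset of $T$ of size at least $2$, which is excluded. So the forms that vanish at $\bar x$ are differences $x_j-x_k$ inside a block. Near $\bar x$ we therefore have
\[g_i(x)=\langle\bar b_i,x\rangle+\sum_{jk\in Q}a_{i,jk}|x_j-x_k|+\sum_{jk\subseteq T}a_{i,jk}|x_j-x_k| .\]

Choose independent uniform signs $\sigma_{jk}$ for the pairs of $Q$. Let $x^\sigma$ be a generic point near $\bar x$ that is constant on $T$ and in which $x_j-x_k$ has sign $\sigma_{jk}$ for each $jk\in Q$. The linear part of the face of $g_i$ at $x^\sigma$ is
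\begin{equation}\label{eq:linear}
b_i^\sigma=\bar b_i+\sum_{jk\in Q}\sigma_{jk}a_{i,jk}(e_j-e_k).
\end{equation}
We have $g_i(x^\sigma)=\langle b_i^\sigma,x^\sigma\rangle$. By genericity this is zero exactly when $b_i^\sigma\in V_T$. In that case we say that neuron $i$ \emph{survives}.

Take the face of \eqref{eq:net} at $x^\sigma$, and set the variables outside $T$ to zero. The left side becomes $\MAX_T$. The neurons that do not survive are absorbed into $g_0$. A surviving neuron becomes a gate on $V_T$, whose graph is the graph $G_i$ of $g_i$ induced on $T$. It remains to make all these induced graphs $s$-stars or double stars.

\subsection{Dense Neurons Do Not Survive}

Let $K=20NL$. Call neuron $i$ \emph{dense} if at least $K$ edges of $G_i$ are free at the end of the process, and \emph{sparse} otherwise.

Let $X_i$ be the number of pairs of $Q$ that are edges of $G_i$. By \eqref{eq:linear}, for clean $(Q,T)$ the neuron survives with probability at most $2^{-X_i}$ over the signs.

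Consider a step before which $G_i$ has at least $K$ free edges. The new pair is an edge of $G_i$ with probability at least $2K/N^2$. So this step multiplies $2^{-X_i}$ by at most $1-K/N^2$ in conditional expectation. A dense neuron has at least $K$ free edges before every step. Hence the probability that $(Q,T)$ is clean and neuron $i$ is dense and survives is at most
\[(1-K/N^2)^{\lfloor N/4\rfloor}\le n^{-4}.\]
Summed over all neurons, this is $o(1)$.

\subsection{Sparse Neurons Become Stars}

Fix $Q$ and a sparse neuron. Let $G$ be the graph of its free edges. For clean $(Q,T)$ all pairs in $T$ are free, so $G$ and $G_i$ induce the same graph on $T$.

Call a vertex \emph{heavy} if its degree in $G$ exceeds $\delta=|R|/(1000t)$. Call an edge \emph{light} if neither of its ends is heavy. There are at most $H=2K/\delta=O(L^2)$ heavy vertices. We bound the probabilities of three events, over the choice of $T$.

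\begin{enumerate}
\item \emph{$T$ contains three heavy vertices.} This has probability at most $H^3(2t/N)^3=O(L^9/n^3)$.

\item \emph{$T$ contains two heavy vertices and a light edge.} This has probability at most $H^2K(2t/N)^4=O(L^9/n^3)$.

\item \emph{The light edges inside $T$ cover more than $s$ vertices.} Then they contain a forest with $q=\lceil s/2\rceil$ edges. View $T$ as a random sequence. A rooted forest on its positions is specified by $q$ children and a parent for each, in at most $\binom tqt^q$ ways. Exposing parents before their children shows that a given forest consists of light edges with probability at most $(\delta/(|R|-t))^q$. Since $t/q\le17$ and $q\ge3L$, the total is at most
\[\Big(17e\cdot\frac{2}{1000}\Big)^q\le n^{-9}.\]
\end{enumerate}

Suppose that none of these events occurs. If $T$ contains two heavy vertices, then the induced graph is a double star. Otherwise $T$ contains at most one, and the induced graph is an $s$-star.

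A union bound over the at most $m$ neurons costs $O(\eta)$. The total probability of all bad events in this section is thus $1/25+o(1)+O(\eta)$, which is less than $1$ for small $\eta$. This proves Lemma~\ref{lem:restrict}. \qed

\section{Putting it Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $h_1,h_2\le\eta n^3/L^9$. Lemma~\ref{lem:restrict} gives a representation of $\MAX_T$ as in Theorem~\ref{thm:local} with fewer than $n^3$ gates. But that theorem requires at least
\[(3/2)^{s}\ge(3/2)^{6\log_2n}>n^3\]
gates.
\end{proof}

\section{Additional Results}

\subsection{An Arbitrary First Layer}

When $h_1$ is unrestricted, the restriction above is not available. Instead we follow a single flag of faces, and look at the gradients on all its sides.

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Let $h=h_2$ and $d=n-1$. Setting $x_n=0$ in \eqref{eq:net} gives a representation of $F=\max\{0,x_1,\dots,x_d\}$. For $\epsilon\in\{\pm1\}^d$, let
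\[x(\epsilon)=\sum_{j=1}^d\epsilon_j\rho^{d-j}e_j .\]
Choose $\rho>0$ so small that, for each nonzero first-layer form and each nonzero gradient of a $g_i$, the sign at $x(\epsilon)$ is decided by the last nonzero coefficient.

Grouping the first-layer forms by their last nonzero coefficient gives
\[\nabla g_i(x(\epsilon))=b_i+\sum_{j=1}^d\epsilon_jp_{ij},\]
where $p_{ij}$ is supported on the first $j$ coordinates. Let $u_j\in\R^{h+1}$ be the vector whose $i$-th entry, for $0\le i\le h$, is the $j$-th coordinate of $p_{ij}$. If $g_i$ vanishes at $x(\epsilon)$, then it vanishes nearby. So
\[\nabla F(x(\epsilon))=\sum_{i=0}^hc_i(\epsilon)\nabla g_i(x(\epsilon)),\]
where $c_0=1$, and for $i\ge1$ the coefficient $c_i(\epsilon)$ is $w_i$ if $g_i(x(\epsilon))>0$ and $0$ otherwise. The vector $c(\epsilon)$ takes at most $2^h$ values.

Let $v_i$ be the gradient of $g_i$ for $\epsilon=(-1,\dots,-1)$. Call $k\in[d]$ \emph{ordinary} if it is not the position of the last nonzero coordinate of any of $v_1,\dots,v_h$. At least $d-h$ indices are ordinary. We claim that for each ordinary $k$ there is a vector $c$ with
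\begin{equation}\label{eq:stair}
\langle c,u_k\rangle\ne0\qquad\text{and}\qquad|\{j<k:\langle c,u_j\rangle\ne0\}|\le h .
\end{equation}

Consider the $2^{k-1}$ vectors $\epsilon$ with $\epsilon_k=1$ and $\epsilon_j=-1$ for all $j>k$. For each of them $\nabla F=e_k$. If $i\ge1$ and $(v_i)_k\ne0$, then $v_i$ has a later nonzero coordinate, so $c_i(\epsilon)$ is the same as for $(-1,\dots,-1)$. There $\nabla F=0$, and hence $\sum_ic_i(\epsilon)(v_i)_k=0$. The $k$-th coordinate of $\nabla F=e_k$ now reads
\[2\langle c(\epsilon),u_k\rangle=1 .\]
Some value $c$ is taken by at least $2^{k-1-h}$ of these vectors $\epsilon$. On them, the sum $\sum_{j<k}\epsilon_j\sum_ic_ip_{ij}$ is constant. This system is triangular, so whenever $\langle c,u_j\rangle\ne0$, the sign $\epsilon_j$ is determined by the later signs. There can be at most $h$ such indices $j$, which proves \eqref{eq:stair}.

Go through the ordinary $k$ in increasing order. Put $u_k$ into one of $h+1$ bins, choosing a bin whose current span does not contain it. Such a bin exists. Otherwise, with $c$ from \eqref{eq:stair}, each of the $h+1$ bins would contain some $u_j$ with $j<k$ and $\langle c,u_j\rangle\ne0$.

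Each bin is linearly independent in $\R^{h+1}$. Hence $d-h\le(h+1)^2$, that is, $n\le(h+1)(h+2)$.
\end{proof}

\subsection{Deeper Networks}

The following induction is Safran's~\cite{S}. Only the base case is new.

\begin{proof}[Proof of Corollary~\ref{cor:deep}]
Let $\gamma_k=1+1/(3\cdot2^{k-3}-1)$. Then $\gamma_2=3$ and $\gamma_{k+1}=2\gamma_k/(1+\gamma_k)$. The case $k=2$ is Theorem~\ref{thm:main}.

Consider a network for $\MAX_n$ with $k+1$ hidden layers and width $M$. As before, we may assume that it has no biases. We may also assume that $M\le n^{3/2}$, since $\gamma_{k+1}\le3/2$.

For each first-layer form with at least two nonzero coefficients, pick one pair in its support. By Tur\'an's theorem, some set $T$ of size at least $n^2/(n+2M)$ contains none of these pairs. At a generic point where the coordinates in $T$ are tied above the others, no nonzero first-layer form vanishes. The face at this point is therefore a network for $\MAX_T$ with $k$ hidden layers and width at most $M$. By induction,
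\[M=\Omega\Big(\Big(\frac{n^2}{n+2M}\Big)^{\gamma_k}\Big/\log^9n\Big).\]
Since $\gamma_k>1$, this forces $M\ge n$ for large $n$. It then gives $M^{1+\gamma_k}=\Omega(n^{2\gamma_k}/\log^9n)$, and the claim follows.
\end{proof}

\begin{remark}
The exponent $3$ is a limit of this proof, and we have no reason to think it is the truth. Beyond width $n^3$, the restricted network may contain first-layer forms on three variables, and neurons with three centers. Theorem~\ref{thm:local} covers neither.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL} A.~Alpers and D.~G. Larman. The smallest sets of points not determined by their X-rays. arXiv:1406.0781.

\bibitem{ABMM} R.~Arora, A.~Basu, P.~Mianjy, and A.~Mukherjee. Understanding deep neural networks with rectified linear units. ICLR, 2018.

\bibitem{BBHSY} E.~Bakaev, F.~Brunck, C.~Hertrich, J.~Stade, and A.~Yehudayoff. Better neural network expressivity: subdividing the simplex. STOC, 2026.

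\bibitem{BHRSY} F.~Brunck, C.~Hertrich, K.~Rue\ss, J.~Stade, and A.~Yehudayoff. Two ReLU layers is all you need. arXiv:2610.28587, 2026.

\bibitem{FSS} M.~Furst, J.~B. Saxe, and M.~Sipser. Parity, circuits, and the polynomial-time hierarchy. \emph{Math. Systems Theory} 17 (1984), 13--27.

\bibitem{HBDS} C.~Hertrich, A.~Basu, M.~Di~Summa, and M.~Skutella. Towards lower bounds on the depth of ReLU neural networks. \emph{SIAM J. Discrete Math.} 37 (2023), 997--1029.

\bibitem{KMPS} C.~Koutschan, B.~Moser, A.~Ponomarchuk, and J.~Schicho. Representing piecewise linear functions by functions with small arity. \emph{Appl. Algebra Engrg. Comm. Comput.} 36 (2025), 595--610.

\bibitem{MPS} J.~Matou\v{s}ek, A.~P\v{r}\'iv\v{e}tiv\'y, and P.~\v{S}kovro\v{n}. How many points can be reconstructed from $k$ projections? \emph{SIAM J. Discrete Math.} 22 (2008).

\bibitem{MB} A.~Mukherjee and A.~Basu. Lower bounds over Boolean inputs for deep neural networks with ReLU gates. arXiv:1711.03073, 2017.

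\bibitem{R+} K.~Rue\ss, G.~Averkov, F.~Brunck, M.~Grillo, C.~Hertrich, G.~Loho, J.~Stade, M.~Stargalla, M.~Sun, and M.~Winter. Shallower ReLU network representations via exact linear algebra. arXiv:2607.21651, 2026.

\bibitem{S} I.~Safran. A depth hierarchy for computing the maximum in ReLU networks via extremal graph theory. COLT, 2026. arXiv:2601.01417.

\bibitem{SRV} I.~Safran, D.~Reichman, and P.~Valiant. How many neurons does it take to approximate the maximum? SODA, 2024.

\bibitem{Sch} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Second edition, Cambridge University Press, 2013.

\bibitem{WS} S.~Wang and X.~Sun. Generalization of hinging hyperplanes. \emph{IEEE Trans. Inform. Theory} 51 (2005), 4425--4431.

\bibitem{Z} J.~P. Zimmermann. Two hidden layers suffice: the Caterpillar Net. arXiv:2610.26795, 2026.

\end{thebibliography}
\end{document}
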